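\documentclass[11pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof}\ }{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\textbf{Quadric sections of hermitian surfaces: a short proof of S\o rensen's conjecture in degree 2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushleft}
\textbf{Abstract}
\end{flushleft}
Let $X$ be the non-degenerate hermitian surface of $PG(3,t^2)$. Edoukou \cite{E1} showed that every quadric $\Q$ satisfies
$$|\Q\cap X|=2(t^3+t^2-t)+t+1\qquad\text{or}\qquad |\Q\cap X|\le 2t^3+t^2+1,$$
which settles S\o rensen's conjecture in degree 2. We give a short proof, valid for every prime power $t$. It uses linear algebra and the fact that a non-zero binary form has no more zeros than its degree. The same computation yields the parameters of the functional code $C_2(X)$, the shape and number of its words of minimum weight, its second weight, and the shape of the words of that weight.\\\\
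\noindent\textbf{Keywords:} functional codes, generator, hermitian surface, quadric, S\o rensen's conjecture.\\\\
\noindent\textbf{Mathematics Subject Classification:} 05B25, 11T71, 51E20

\section{Introduction}

The functional code $C_h(X)$ of Lachaud \cite{L} is obtained by evaluating the forms of degree $h$ at the rational points of a projective variety $X$. Its small weights come from the large sections of $X$. For the non-degenerate hermitian surface of $PG(3,t^2)$, S\o rensen \cite{S} conjectured that a section of degree $h\le t$ has at most
$$h(t^3+t^2-t)+t+1$$
rational points. The case $h=1$ goes back to Bose and Chakravarti \cite{BC}.

Edoukou \cite{E1} proved the case $h=2$, together with the gap below the maximum. He treats each of the six projective types of quadrics, most of them in several subcases, and relies on a theorem on reguli from \cite{H} for hyperbolic quadrics and on B\'ezout's theorem for elliptic ones. He completed the description of the words of second weight in \cite{E2}. Edoukou, Ling and Xing \cite[Section 4]{ELX} shortened the elliptic case by counting along the lines of $X$. Beelen and Datta \cite{BD} then proved the case $h=3$, and Beelen, Datta and Homma \cite{BDH} the whole conjecture. The argument of \cite{BDH} gives a second proof of Edoukou's theorem. It combines a lemma on intersection multiplicities of curves on $X$ with three different estimates, and then deals with surfaces containing a tangent plane.

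Our purpose is a simpler proof for $h=2$; the statements themselves are those of \cite{E1,E2}. If the quadric contains a line $\ell$ of $X$, we cut by the planes through $\ell$. In each plane, away from $\ell$, the equations of both surfaces have degree at most one over $\F_t$, and a single $2\times2$ matrix governs the number of solutions. We need no classification of quadrics or of hermitian curves, no reguli and no intersection theory.

Three ideas are borrowed. The closest earlier argument is \cite[Theorem 4.2]{BDH}, which follows \cite{BD} in cutting by the planes through a common line. The bound obtained there depends on the number of other common lines meeting it, and a further estimate takes over when this number is large. Here a determinant of degree $t+1$ bounds the number of exceptional planes directly. Locating the special planes of a pencil by a binary form is a classical device for cubic surfaces, see \cite[Proposition 3.2]{BD}. Finally, our treatment of quadrics containing no line of $X$ is a cruder form of the count in \cite{ELX}.

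Section 2 fixes the notation and Section 3 the coordinates. Section 4 proves the theorem, and Section 5 draws the consequences for the code.

\section{Notations}

Let $t$ be a prime power and $q=t^2$. For $\lambda\in\F_q$ we write $\bar\lambda=\lambda^t$ and $\Tr\lambda=\lambda+\bar\lambda$. The trace maps $\F_q$ onto $\F_t$, and its kernel has $t$ elements. For $x,y\in\F_q^2$ we put $x\cdot y=x_0y_0+x_1y_1$ and $\bar x=(\bar x_0,\bar x_1)$. We fix a set $E\subset\F_q^2$ of representatives of the $t^2+1$ points of $PG(1,q)$.

All points, lines and planes are those of $PG(3,q)$. A quadric $\Q$ is the set of zeros of a non-zero form $f$ of degree 2, degenerate or not. On any line, $f$ either restricts to the zero form or has at most two zeros.

Let $\langle z,z'\rangle=\sum_{i=0}^3z_i\bar z'_i$. The hermitian surface is
$$X:\ \langle z,z\rangle=z_0^{t+1}+z_1^{t+1}+z_2^{t+1}+z_3^{t+1}=0.$$
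A line contained in $X$ is called a generator. An example is $z_1=\zeta z_0$, $z_3=\zeta z_2$, where $\zeta^{t+1}=-1$. Every plane has the form $P^\perp=\{z:\langle z,P\rangle=0\}$ for a unique point $P$, and the tangent planes are those with $P\in X$.

The code $C_2(X)$ consists of the lists of values of the forms of degree 2 at fixed representatives of the points of $X$. The word given by $f$ has weight $|X|-|\Q\cap X|$.

\section{The hermitian surface in coordinates adapted to a generator}

We recall the usual construction of a hyperbolic basis.

\begin{lemma}\label{coord}
For every generator $\ell$ there are coordinates $(x,y)\in\F_q^2\times\F_q^2$ in which $\ell$ is the line $x=0$ and $\langle(x,y),(x',y')\rangle=x\cdot\bar y'+y\cdot\bar x'$. In particular,
$$X:\ \Tr(\bar x\cdot y)=0.$$
\end{lemma}
\begin{proof}
Let $e_0,e_1$ span $\ell$. For all $\lambda$ we have $\Tr(\lambda\langle e_0,e_1\rangle)=\langle\lambda e_0+e_1,\lambda e_0+e_1\rangle=0$, so all the products $\langle e_i,e_j\rangle$ vanish. Choose $d_0,d_1$ with $\langle d_i,e_j\rangle=\delta_{ij}$. As the trace is onto, we can write $\langle d_i,d_j\rangle=m_{ij}+\bar m_{ji}$. After replacing $d_i$ by $d_i-\sum_jm_{ij}e_j$, all the products $\langle d_i,d_j\rangle$ vanish too. Take the basis $d_0,d_1,e_0,e_1$.
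\end{proof}

A point outside $\ell$ has a unique representative $(x,y)$ with $x\in E$. For each $x\in E$ the equation of $X$ has $t^3$ solutions $y$, whence
\begin{equation}\label{size}
|X|=(t^2+1)(t^3+1).
\end{equation}
For $x\in E$ and $\Tr c=0$, the line
\begin{equation}\label{lines}
L_{x,c}=\{(\lambda x,y):\ \bar x\cdot y=\lambda c\}
\end{equation}
is a generator, since $\Tr(\bar\lambda\lambda c)=0$. These $t(t^2+1)$ lines cover $X$. Indeed a point $(x,y)$ of $X$ with $x\in E$ lies on $L_{x,\bar x\cdot y}$, and a point $(0,y)$ lies on $L_{x,0}$ for the $x\in E$ with $\bar x\cdot y=0$.

\section{Proof of S\o rensen's conjecture for $h=2$}

Let $\Q$ be a quadric with equation $f=0$. We write $N=|\Q\cap X|$ and, as in \cite{E1},
$$s(t)=2t^3+2t^2-t+1,\qquad s_2(t)=2t^3+t^2+1.$$

\subsection{$\Q$ contains no generator}

Each line (\ref{lines}) carries at most two points of $\Q$. Therefore
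$$N\le2t(t^2+1)=s_2(t)-(t-1)^2<s_2(t).$$

\subsection{$\Q$ contains a generator $\ell$}

In the coordinates of Lemma \ref{coord} we have $f(0,y)=0$, so
$$f(x,y)=Ax\cdot y+g(x)$$
for a $2\times2$ matrix $A$ and a binary quadratic form $g$. Hence
\begin{equation}\label{sum}
N=t^2+1+\sum_{x\in E}n(x),
\end{equation}
where $n(x)$ is the number of solutions $y\in\F_q^2$ of
\begin{equation}\label{system}
\Tr(\bar x\cdot y)=0,\qquad Ax\cdot y=-g(x).
\end{equation}
This number is
\begin{equation}\label{nx}
n(x)=\begin{cases}
t&\text{if $Ax$ and $\bar x$ are linearly independent,}\\
t^2\text{ or }0&\text{if $Ax$ is a non-zero multiple of $\bar x$,}\\
t^3\text{ or }0&\text{if $Ax=0$, according as $g(x)=0$ or not.}
\end{cases}
\end{equation}
In the first case $y\mapsto(\bar x\cdot y,Ax\cdot y)$ is a bijection of $\F_q^2$. In the second, the last equation of (\ref{system}) prescribes $\bar x\cdot y$, so all or none of its $t^2$ solutions satisfy the first equation. In the third, the last equation does not involve $y$.

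\subsubsection{Rank $A=0$}\label{r0}

Here $g\ne0$, so $g$ has at most two zeros in $E$ and $N\le t^2+1+2t^3=s_2(t)$.

\subsubsection{Rank $A=1$}\label{r1}

Write $Ax=(a\cdot x)\bar v$ with $v\in E$, and let $u\in E$ be the zero of $a\cdot x$. By (\ref{nx}), $n(u)\in\{0,t^3\}$ and $n(x)=t$ for $x\ne u,v$. If $u=v$, then
$$N=t^2+1+t^2\cdot t+n(u)\le s_2(t).$$
If $u\ne v$, then $n(v)\in\{0,t^2\}$ and
$$N=t^2+1+(t^2-1)t+n(u)+n(v).$$
This equals $s(t)$ when $n(u)$ and $n(v)$ are both non-zero. Otherwise it is at most $s(t)-t^2<s_2(t)$.

\subsubsection{Rank $A=2$}\label{r2}

Now $n(x)\le t^2$ for all $x\in E$, and $n(x)=t$ unless $x$ is a zero of
$$D(x)=\det(Ax,\bar x)=(a_{00}x_0+a_{01}x_1)x_1^t-(a_{10}x_0+a_{11}x_1)x_0^t,$$
where $A=(a_{ij})$. The four monomials are distinct because $t\ge2$. So $D$ is a non-zero form of degree $t+1$, and it has at most $t+1$ zeros in $E$. Therefore
$$N\le t^2+1+(t+1)t^2+(t^2-t)t=s_2(t),$$
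with equality exactly when $n(x)=t^2$ for $t+1$ elements of $E$.

\subsection{The bound for quadrics}

All cases have been covered, and we have proved \cite[Theorem 5.11]{E1}.

\begin{theorem}\label{main}
For every prime power $t$ and every quadric $\Q$ of $PG(3,t^2)$,
$$|\Q\cap X|=2(t^3+t^2-t)+t+1\qquad\text{or}\qquad|\Q\cap X|\le2t^3+t^2+1.$$
\end{theorem}

\section{The parameters and the words of small weight of $C_2(X)$}

It remains to read off the cases of equality. Given $P\in X$, choose a generator $\ell$ through $P$, so that $P=(0,\bar a)$ for some $a\neq0$. The tangent plane $P^\perp$ has equation $a\cdot x=0$. If $u\in E$ is the zero of $a\cdot x$, then $X\cap P^\perp$ is the union of $\ell$ and the $t$ lines $L_{u,c}$. These $t+1$ generators all pass through $P$. Thus $|X\cap P^\perp|=t^3+t^2+1$, and a line of $P^\perp$ meets $X$ in exactly $t+1$ points if and only if it misses $P$.

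\begin{lemma}\label{planes}
Let $\Q=P^\perp\cup R^\perp$, where $P\in X$ and $R$ is any other point. Then $N=s_2(t)$ if $R\in P^\perp$, $N=s(t)$ if $R\in X\setminus P^\perp$, and $N=s(t)-t^2$ otherwise.
\end{lemma}
\begin{proof}
With $P=(0,\bar a)$ and $R=(v,w)$, we can take $f=(a\cdot x)(\bar v\cdot y+\bar w\cdot x)$. If $v=0$, then $R\in P^\perp$, $A=0$ and $g$ has two distinct zeros, so $N=s_2(t)$. Otherwise we may assume $v\in E$, and we are in case \ref{r1} with $n(u)=t^3$. The condition $R\in P^\perp$ means $u=v$, and gives $N=s_2(t)$. If $u\ne v$, the last equation of (\ref{system}) at $x=v$ reads $\bar v\cdot y=-\bar w\cdot v$. Hence $n(v)=t^2$ exactly when $\Tr(\bar w\cdot v)=0$, that is, when $R\in X$.
\end{proof}

\begin{lemma}\label{large}
If $N\ge s_2(t)$, then either $f$ is a product of two linear forms and $\Q$ is as in Lemma \ref{planes}, or we are in case \ref{r2} and $N=s_2(t)$.
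\end{lemma}
\begin{proof}
The quadric must contain a generator. In cases \ref{r0} and \ref{r1}, the inequality forces $n(u)=t^3$ for some $u$, so $Au=0$ and $g(u)=0$. The linear form $a\cdot x$ with zero $u$ then divides $f$, and $\Q=P^\perp\cup R^\perp$ with $P=(0,\bar a)\in X$. Finally $R\ne P$, since $t^3+t^2+1<s_2(t)$.
\end{proof}

\begin{theorem}
The code $C_2(X)$ has length $(t^2+1)(t^3+1)$, dimension $10$ and minimum distance $t^5-t^3-t^2+t$.
\end{theorem}
\begin{proof}
The length is (\ref{size}). By Theorem \ref{main} and Lemma \ref{planes}, the least weight given by a non-zero form is $|X|-s(t)=t^5-t^3-t^2+t$. This is positive, so evaluation is injective on the $10$-dimensional space of forms.
\end{proof}

\begin{theorem}
A word has minimum weight if and only if its quadric is a pair of tangent planes whose common line meets $X$ in $t+1$ points. The number of such words is
$$\tfrac12\,(t^2-1)(t^2+1)(t^3+1)\,t^5.$$
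\end{theorem}
\begin{proof}
By the two lemmas, $N=s(t)$ exactly when $\Q=P^\perp\cup R^\perp$ with $P,R\in X$ and $\langle P,R\rangle\ne0$. The last condition says that the common line misses $P$, that is, meets $X$ in $t+1$ points. There are $|X|$ choices for $P$ and then $|X|-(t^3+t^2+1)=t^5$ for $R$. Each unordered pair gives $t^2-1$ forms, and distinct forms give distinct words.
\end{proof}

\begin{theorem}\label{second}
The second smallest non-zero weight of $C_2(X)$ equals $t^5-t^3$. A word has this weight if and only if its quadric is
\begin{itemize}
\item[(i)] the union of the tangent plane at a point $P\in X$ and another plane through $P$, or
\item[(ii)] a hyperbolic quadric containing three pairwise skew generators of $X$.
\end{itemize}
\end{theorem}
\begin{proof}
Quadrics of type (i) have $N=s_2(t)$ by Lemma \ref{planes}, so the second weight is $|X|-s_2(t)=t^5-t^3$. By the two lemmas, any other quadric with $N=s_2(t)$ falls under case \ref{r2}. Writing $g(x)=x\cdot Bx$, we get $f=x\cdot(A^Ty+Bx)$ with $A$ invertible, so $\Q$ is hyperbolic. Each of the $t+1\ge3$ elements $x$ with $n(x)=t^2$ gives a line $L_{x,c}$ on $\Q$. These lines are pairwise skew, since they are disjoint outside $\ell$ and meet $\ell$ at distinct points.

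Conversely, let $\Q$ be of type (ii), and take for $\ell$ one of the three generators. The other two have equations $y=Mx$ and $y=M'x$, with $K=M-M'$ invertible. For $x\in E$ we have $n(x)\ne0$ because $y=Mx$ solves (\ref{system}), and $n(x)\ne t^3$ because $\Q$ contains no plane. So $A$ has rank 2, and it suffices to show that $D$ has $t+1$ zeros. From $f(x,Mx)=f(x,M'x)$ we get $Ax\cdot Kx=0$, so $D(x)=0$ if and only if $\bar x\cdot Kx=0$. Since $\langle\ ,\ \rangle$ vanishes identically on a generator, $\bar M^T=-M$, and likewise for $M'$. Choose $\varepsilon\ne0$ with $\bar\varepsilon=-\varepsilon$. Then $\varepsilon\,\bar x\cdot Kx$ is a non-degenerate hermitian form in two variables. In an orthonormal basis it becomes $x_0^{t+1}+x_1^{t+1}$, which has $t+1$ zeros in $PG(1,q)$.
\end{proof}

\begin{Remark}
Type (i) unites two families listed separately in \cite{E1,E2}. If the second plane is tangent, the common line is a generator. If it is not, the common line meets $X$ only at $P$.
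\end{Remark}

For $t=2$ these theorems give a $[45,10,22]$ code over $\F_4$ with $2160$ words of weight $22$ and second weight $24$. These are the values found by Spurr's computer search, as reported in \cite{E1}.

\begin{thebibliography}{9}

\bibitem{BD} P. Beelen and M. Datta, Maximum number of points on intersection of a cubic surface and a non-degenerate Hermitian surface. Moscow Math. J. 20 (2020). Numbering as in arXiv:1802.06681.

\bibitem{BDH} P. Beelen, M. Datta and M. Homma, A proof of S\o rensen's conjecture on Hermitian surfaces. Proc. Amer. Math. Soc. 149 (2021). Numbering as in arXiv:2001.07082.

\bibitem{BC} R. C. Bose and I. M. Chakravarti, Hermitian varieties in a finite projective space $PG(N,q^2)$. Canadian J. Math. 18 (1966), 1161--1182.

\bibitem{E1} F. A. B. Edoukou, Codes defined by forms of degree 2 on hermitian surfaces and S\o rensen's conjecture. Finite Fields Appl. 13 (2007), 616--627. arXiv:math/0612231.

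\bibitem{E2} F. A. B. Edoukou, The weight distribution of the functional codes defined by forms of degree 2 on hermitian surfaces. J. Th\'eor. Nombres Bordeaux 21 (2009). arXiv:math/0512476.

\bibitem{ELX} F. A. B. Edoukou, S. Ling and C. Xing, Structure of functional codes defined on non-degenerate Hermitian varieties. J. Combin. Theory Ser. A 118 (2011). Numbering as in the preprint arXiv:0907.4548.

\bibitem{H} J. W. P. Hirschfeld, Finite projective spaces of three dimensions. Clarendon Press, Oxford, 1985.

\bibitem{L} G. Lachaud, Number of points of plane sections and linear codes defined on algebraic varieties. In ``Arithmetic, Geometry, and Coding Theory'' (Luminy, 1993), Walter de Gruyter, Berlin, 1996, 77--104.

\bibitem{S} A. B. S\o rensen, Rational points on hypersurfaces, Reed-Muller codes and algebraic-geometric codes. Ph. D. Thesis, Aarhus, 1991.

\end{thebibliography}

\end{document}
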